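\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}

\def\hol{\mathfrak{hol}}
\def\Hol{\mathrm{Hol}}
\def\op{\diamond}
\def\pr{\mathrm{pr}}
\def\so{\mathfrak{so}}

\title[The Commutator Formula]{A Short Proof of the Commutator Formula
for the Standard Laplace Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
 Semmelmann and Weingart expressed the commutator of the standard Laplace
 operator with a generalized gradient in terms of the covariant derivative
 of the curvature. We give a short proof of their formula for all geometric
 vector bundles and all metric connections with parallel skew--symmetric
 torsion. On a bundle of frames the two Laplacians in the commutator become
 a single scalar operator, and the formula follows from the calculation
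 which shows that a Casimir element is central.

 \medskip
 \begin{center}
  \parbox{300pt}{\textit{MSC 2020:}\ 53C21; 53C05, 53C29.}
  \\[5pt]
  \parbox{300pt}{\textit{Keywords:}\ Laplace operator, Casimir operator,
  frame bundle, skew--symmetric torsion.}
 \end{center}
\end{abstract}
\maketitle

\section{Introduction}
 \noindent
 The Casimir element of a Lie algebra with an invariant scalar product is
 central, as one sees at once from the Leibniz rule. The standard Laplace
 operator
 $$
  \Delta\;\;=\;\;\nabla^*\nabla\;+\;q(R)
 $$
 of Semmelmann and Weingart \cite{sw} carries the Casimir operator of a
 symmetric space over to any Riemannian manifold with a metric connection
 $\bar\nabla$ of parallel skew--symmetric torsion. It includes the Hodge
 Laplacian and the Lichnerowicz Laplacian \cite{lichnerowicz}. What remains
 of centrality in this setting is the formula
 \begin{equation}\label{comm}
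  [\,\Delta,\,D_\op\,]
  \;\;=\;\;
  -\,\sum_iE_i\,\op\,
  \Big(\,q(\bar\nabla_{E_i}R)\;-\;(\delta R)_{E_i}\star\,\Big)
 \end{equation}
 of Theorem 3.1 in \cite{sw}, valid for every generalized gradient $D_\op$.
 An earlier special case is due to Homma \cite{homma}, and a recent
 application can be found in \cite{hs}. In this note we show that
 (\ref{comm}) can still be proved like the centrality of the Casimir
 element.

 The only previous proof in this generality known to us is the original
 one. It obtains $[\nabla^*\nabla,D_\op]$ from two Ricci identities for
 third covariant derivatives. To find $[q(R),D_\op]$ it expands $q(R)$ on
 a tensor product and identifies $q(R)$ on $TM$ with the Ricci endomorphism.
 The resulting Ricci terms are then cancelled using the symmetry of the
 Ricci tensor. This bookkeeping is needed because the two Laplacians in the
 commutator act on different bundles. On a principal bundle of frames both
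 are given by the same scalar operator
 $$
  L\;\;=\;\;-\,\sum_iH_i\,H_i\;+\;\sum_{ab}R_{ab}\,\hat A_a\,\hat A_b\ ,
 $$
 where the $H_i$ are horizontal and the $\hat A_a$ are vertical vector
 fields. Since $L$ acts on all functions, equivariant or not, we can commute
 it with one horizontal field at a time. This takes two applications of the
 Leibniz rule, in which neither the vector bundles nor the symbol of
 $D_\op$ nor the Ricci tensor appear.

 The tools are classical. Commuting derivatives by means of vector fields
 on the frame bundle is a technique used by Hamilton \cite{hamilton}, and
 Haslhofer and Naber compute $[\sum H_iH_i,H_j]$ on invariant functions in
 this way (cf.~Section 2.1 in \cite{hn}). Elworthy, Le Jan and Li \cite{ell}
 realize Weitzenb\"ock curvature terms by vertical second order operators.
 For normal homogeneous spaces the identification of $\Delta$ with the
 Casimir operator is Lemma 5.2 in \cite{ms}. Our contribution is the
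 observation that (\ref{comm}) is the Casimir calculation for $L$, with
 structure functions in place of structure constants.

 \medskip\noindent
 Section \ref{prelim} collects the definitions and the standard facts about
 curvature and frames that we need; no result of \cite{sw} is used. The
 proof of (\ref{comm}) occupies Section \ref{formula}, and Section
 \ref{examples} illustrates it with two examples.

\section{Preliminaries}\label{prelim}
\subsection{Geometric Vector Bundles}
 Let $(M,g)$ be a Riemannian manifold, which we may assume connected, and
 let $\bar\nabla$ be a metric connection on $TM$ with curvature
 $R_{X,Y}=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$. We identify
 $\so\,TM$ with $\Lambda^2TM$ by $\langle A,X\wedge Y\rangle=g(AX,Y)$. The
 holonomy algebra bundle $\hol\,M\subset\so\,TM$ may be any parallel bundle
 of subalgebras containing all $R_{X,Y}$, so that the curvature is a map
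 $R:\Lambda^2TM\longrightarrow\hol\,M$. The following definitions are those
 of \cite{sw}, with $\{E_i\}$ a local orthonormal frame of $TM$.

 \begin{Definition}[Geometric Vector Bundles and Gradients]
 \hfill\label{gvb}\break
  A vector bundle $VM$ with a connection $\nabla$ and a parallel
  representation $\star$ of $\hol\,M$ is called geometric if the curvature
  of $\nabla$ is $R_{X,Y}\star$. A generalized gradient between two such
  bundles is an operator $D_\op=\sum_iE_i\op\nabla_{E_i}$, where
  $\op:TM\otimes VM\longrightarrow\tilde VM$ is parallel and
  $\hol\,M$--equivariant.
 \end{Definition}

 \noindent
 This covers the bundles associated to a holonomy reduction $\Hol\,M$ and
 the operations $\op$ induced by $\Hol$--equivariant maps of representations.

 \begin{Definition}[Standard Laplace Operator]
 \hfill\label{slo}\break
  On a geometric vector bundle we put $\Delta:=\nabla^*\nabla+q(R)$, where
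  $$
   \nabla^*\nabla\;:=\;-\sum_i\nabla^2_{E_i,E_i}\ ,
   \qquad
   q(R)\;:=\;\tfrac12\sum_{ij}\pr_\hol(E_i\wedge E_j)\star R_{E_i,E_j}\star\ .
  $$
 \end{Definition}

 \noindent
 Here $\nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\bar\nabla_XY}$, and
 $\pr_\hol$ is the orthogonal projection. Expanding in an orthonormal basis
 $\{A_a\}$ of $\hol\,M$ gives
 \begin{equation}\label{q}
  q(R)\;\;=\;\;\sum_{ab}R_{ab}\,A_a\star A_b\star\ ,
  \qquad
  R_{ab}\;:=\;\langle\,R(A_a),\,A_b\,\rangle\ .
 \end{equation}
 We define $q(\bar\nabla_XR)$ in the same way, and we write
 $(\delta R)_X:=\sum_i(\bar\nabla_{E_i}R)_{X,E_i}$.

\subsection{Metric Connections with Torsion}
 From now on we assume that the torsion $\tau$ of $\bar\nabla$ defines a
 parallel $3$--form $\theta(X,Y,Z):=g(\tau(X,Y),Z)$. We include a proof of
 the following well--known consequence (cf.~\cite{ivanov}).

 \begin{Lemma}[Symmetry of the Curvature]
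 \hfill\label{sym}\break
  The operator $R$ on $\Lambda^2TM$ is symmetric. Hence $R_{ab}=R_{ba}$,
  and $R$ vanishes on the orthogonal complement of $\hol\,M$.
 \end{Lemma}

 \begin{proof}
 With $\mathfrak S$ the cyclic sum over $X,Y,Z$, the first Bianchi identity
 (Theorem III.5.3 in \cite{kn}) reads
 \begin{equation}\label{bianchi}
  \mathfrak S\,g(R_{X,Y}Z,W)
  \;\;=\;\;
  \mathfrak S\,g(\tau(X,Y),\tau(Z,W))
  \;+\;\mathfrak S\,(\bar\nabla_X\theta)(Y,Z,W)\ .
 \end{equation}
 The last term is zero, so the right hand side is a $4$--form $\sigma$.
 Thus $R-\frac13\sigma$ is an algebraic curvature tensor and therefore
 symmetric in pairs, as is $\sigma$.
 \end{proof}

\subsection{Adapted Frames}\label{frames}
 Fix a generalized gradient from $VM$ to $\tilde VM$, and let
 $T,\,V,\,\tilde V,\,\hol$ be the fibers over a base point. An adapted frame
 $u$ at $m\in M$ consists of linear isomorphisms from $T,\,V,\,\tilde V$ to
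 the fibers over $m$ which respect $g$, $\hol$, $\star$ and $\op$. These
 data are parallel, so the adapted frames form a principal bundle $P$ with
 a connection inducing the three given ones. By equivariance
 $A\longmapsto(A,A\star,A\star)$ embeds $\hol$ in the Lie algebra of the
 structure group $K$, and Definition \ref{gvb} says that the curvature of
 $P$ is $R$. For bundles associated to $\Hol\,M$ one can simply take
 $P=\Hol\,M$.

 We regard sections and tensors as equivariant functions on $P$; then
 $\star$ and $\op$ are constant. For $x\in T$ let $H_x$ be the vector field
 whose value at $u$ is the horizontal lift of $ux$. For $A\in\hol$ let
 $\hat A$ generate the flow $u\longmapsto u\exp(-tA)$. The field $H_x$
 differentiates the components of any tensor covariantly in the direction
 $ux$. In particular a section $\psi$ of $VM$ or $\tilde VM$ satisfies
 \begin{equation}\label{dict}
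  H_x\psi\;=\;\nabla_x\psi\ ,
  \qquad
  H_xH_y\psi\;=\;\nabla^2_{x,y}\psi\ ,
  \qquad
  \hat A\,\psi\;=\;A\star\psi\ .
 \end{equation}
 These vector fields have the usual brackets (cf.~Chapter III in \cite{kn}):
 \begin{equation}\label{brackets}
  [\,H_x,\,\hat A\,]\;=\;H_{Ax}\ ,
  \qquad
  [\,H_x,\,H_y\,]\;=\;\widehat{R_{x,y}}\;-\;H_{\tau(x,y)}\ .
 \end{equation}
 The first holds because right translation by $k\in K$ maps $H_x$ to
 $H_{k^{-1}x}$. The second restates Cartan's structure equations, by which
 the connection form and the solder form take the values $-R_{x,y}$ and
 $-\tau(x,y)$ on $[H_x,H_y]$.

\section{The Commutator Formula}\label{formula}
 \noindent
 Choose orthonormal bases $\{e_i\}$ of $T$ and $\{A_a\}$ of $\hol$, and put
 $H_i:=H_{e_i}$. In this section we sum over repeated indices. Consider the
 scalar differential operator
 $$
  L\;\;:=\;\;-\,H_i\,H_i\;+\;R_{ab}\,\hat A_a\,\hat A_b
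 $$
 on $P$. For a section $\psi$ we have
 $\hat A_a\hat A_b\psi=A_b\star A_a\star\psi$, and $R_{ab}$ is symmetric.
 So (\ref{q}) and (\ref{dict}) show that $L\psi=\Delta\psi$, on $VM$ and on
 $\tilde VM$ alike.

 \begin{Lemma}[Casimir Identity]
 \hfill\label{key}\break
  For every $x\in T$ the following identity holds on all smooth functions
  on $P$:
  $$
   [\,L,\,H_x\,]
   \;\;=\;\;
   \widehat{(\delta R)_x}\;-\;(H_xR_{ab})\,\hat A_a\,\hat A_b\ .
  $$
 \end{Lemma}

 \begin{proof}
 Put $c_{ia}:=g(A_ax,e_i)=\langle A_a,x\wedge e_i\rangle$, which are
 constants, and $\theta_{ij}:=\theta(x,e_i,e_j)$. By Lemma \ref{sym} we have
 $R_{x,e_i}=F_{ib}A_b$ with $F_{ib}:=c_{ia}R_{ab}=R_{ba}c_{ia}$, and
 (\ref{brackets}) becomes
 $$
  [\,H_x,\,H_i\,]\;=\;F_{ib}\,\hat A_b\;-\;\theta_{ij}\,H_j\ ,
  \qquad
  [\,H_x,\,\hat A_a\,]\;=\;c_{ia}\,H_i\ .
 $$
 The Leibniz rule now gives
 \begin{align*}
  [\,H_x,\;H_iH_i\,]
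  &\;=\;F_{ib}\,(\hat A_bH_i+H_i\hat A_b)\;+\;(H_iF_{ib})\,\hat A_b\ ,
  \\[3pt]
  [\,H_x,\;R_{ab}\hat A_a\hat A_b\,]
  &\;=\;F_{ib}\,(H_i\hat A_b+\hat A_bH_i)\;+\;(H_xR_{ab})\,\hat A_a\hat A_b\ ,
 \end{align*}
 where the torsion term $-\theta_{ij}(H_jH_i+H_iH_j)-(H_i\theta_{ij})H_j$
 in the first line vanishes because $\theta$ is skew and parallel. Subtract
 the second line from the first and note that
 $(H_iF_{ib})A_b=(\bar\nabla_{e_i}R)_{x,e_i}=(\delta R)_x$.
 \end{proof}

 \begin{Theorem}[Commutator Formula of Semmelmann and Weingart]
 \hfill\label{theorem}\break
  Suppose that $\bar\nabla$ is a metric connection with parallel
  skew--symmetric torsion. Then every generalized gradient
  $D_\op:\Gamma(VM)\longrightarrow\Gamma(\tilde VM)$ between geometric
  vector bundles satisfies
  $$
   \Delta_{\tilde V}\circ D_\op\;-\;D_\op\circ\Delta_V
   \;\;=\;\;
   -\,\sum_iE_i\,\op\,
   \Big(\,q(\bar\nabla_{E_i}R)\;-\;(\delta R)_{E_i}\star\,\Big)\ .
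  $$
 \end{Theorem}

 \begin{proof}
 On $P$ both Laplacians are given by $L$, and $D_\op\psi=e_i\op H_i\psi$.
 The scalar operator $L$ commutes with the constant linear maps $e_i\op$,
 so that
 $$
  [\,\Delta,\,D_\op\,]\,\psi
  \;\;=\;\;
  e_i\,\op\,[\,L,\,H_i\,]\,\psi
  \;\;=\;\;
  e_i\,\op\,\Big(\,(\delta R)_{e_i}\star\psi
  \;-\;q(\bar\nabla_{e_i}R)\,\psi\,\Big)\ .
 $$
 The last step uses Lemma \ref{key}, equation (\ref{dict}) and the fact that
 $H_iR_{ab}$ is the symmetric matrix of $\bar\nabla_{e_i}R$.
 \end{proof}

\section{Examples}\label{examples}
\subsection{Symmetric Spaces}
 Let $M=G/K$ be a symmetric space of compact type, with Cartan decomposition
 $\mathfrak g=\hol\oplus T$. For homogeneous vector bundles we can use
 $P=G$, where $H_x$ and $-\hat A$ are the left invariant vector fields of
 $x$ and $A$. If $B$ is the invariant scalar product on $\mathfrak g$
 extending $g$, then $R_{x,y}=-[x,y]$ implies
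 $$
  B(\,A,\,R_{x,y}\,)
  \;\;=\;\;-\,B(\,[A,x],\,y\,)
  \;\;=\;\;-\,\langle\,A,\,x\wedge y\,\rangle\ .
 $$
 Hence $(-R_{ab})$ is the inverse of the matrix of $B$ on $\hol$, and $L$
 is the Casimir element of $\mathfrak g$. The proof of Lemma \ref{key}
 reduces to the usual proof that it commutes with $T$. On a general
 manifold the two terms in (\ref{comm}) are the derivatives of the
 coefficients $R_{ab}$ and $F_{ib}$, which are constant here.

\subsection{Torsion which is not Parallel}
 Theorem \ref{theorem} remains true if $\theta$ is a $3$--form for which
 $\bar\nabla\theta$ is a $4$--form. Indeed, the assumption
 $\bar\nabla\theta=0$ was used only to see that the right hand side of
 (\ref{bianchi}) is a $4$--form and that
 $\sum_iH_i\theta_{ij}=\sum_i(\bar\nabla_{e_i}\theta)(x,e_i,e_j)$ vanishes.
 Both statements follow from the weaker assumption.

 For an example let $\xi$ be the gradient of a nonzero linear function $f$
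 on the unit sphere $S^4$, and take $\theta=\xi\lrcorner\,\mathrm{vol}$.
 Since $\tau(X,\xi)=0$, the derivative $\bar\nabla_X\xi=-fX$ agrees with
 the Levi--Civita derivative. Thus $\bar\nabla\theta=-f\,\mathrm{vol}$ is a
 nonzero $4$--form.

\end{document}
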